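\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\igl}{\mathfrak{igl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ga}{\mathfrak a}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\begin{document}

\begin{center}
{\large\bf MAXIMAL INVARIANCE ALGEBRAS OF TYPE $p$\\ OF THE SCHR\"ODINGER EQUATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A first-order operator is a symmetry of type $p$ if its $p$-fold commutator with the Schr\"odinger operator vanishes on solutions. Kotel'nikov showed that IGL(4,R) is the maximal linear group of type 2. We remove the assumption of linearity and find the maximal dimension for every $p\ge2$ and every number of space variables. In four-dimensional space-time the maximal invariance algebra is unique and has dimension $20+\binom{p+3}{4}$. The largest algebra of pure space-time transformations is $\igl(4,\mathbb R)$ for $p=2$ and has dimension $16+\binom{p+2}{3}$ for $p\ge3$. No smooth real potential gives a larger algebra.
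\end{abstract}

\section{Introduction}

A basic question about an equation of mathematical physics is how large its invariance algebra can be. The answer depends on which operators are admitted as symmetries.

For the Schr\"odinger equation the standard case $p=1$ is well understood. The maximal algebra of the free equation is the 13-dimensional Schr\"odinger algebra \cite{Nie,Hag}, the equations with a potential have been classified \cite{Boy}, and the symmetries of higher differential order are known \cite{Nik,Gun}. Kotel'nikov \cite{Kot} introduced the symmetries of type $p$. He proved that IGL(4,R) is the maximal \emph{linear} group of type 2 and that every polynomial vector field has a finite type. He also gave nonlinear operators of type 2, and noted that the maximal dimension has to be considered for each $p$ separately. The subsequent paper \cite{Kot2} retains the linear statement. We know of no determination of this dimension for any $p\ge2$.

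The difficulty is that for $p\ge2$ the operators of type $p$ are not closed under commutation. Solving the determining equations therefore leaves an extremal problem. Related work concerns generalized Killing tensors \cite{NP}, graded transitive algebras of vector fields that are maximal under inclusion \cite{Post}, and criteria of finite dimensionality \cite{AGL}.

The present work solves the extremal problem for all $p\ge2$ and all space dimensions. For three space variables the dimensions are as follows; the column $p=1$ is known.
\begin{center}
\begin{tabular}{l|ccccc}
$p$ & 1 & 2 & 3 & 4 & general\\ \hline
all operators of type $p$ & 13 & 53 & 140 & 295 & Eq.~(\ref{dim})\\
maximal invariance algebra & 13 & 25 & 35 & 55 & $20+\binom{p+3}{4}$, $p\ge2$\\
maximal pure algebra & & 20 & 26 & 36 & $16+\binom{p+2}{3}$, $p\ge3$
\end{tabular}
\end{center}

\section{Formulation of the method}

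Let $y=(t,x)$, $x\in\mathbb R^n$, $N=n+1\ge2$. With the mass and Planck's constant set to 1, the equation is
\begin{equation}
L\phi=(i\p_t-H)\phi=0,\qquad H=-\tfrac12\Delta+U(t,x).
\end{equation}
The potential is smooth and real on the product of an interval and a connected open set. The free equation has $U=0$. We consider operators with smooth complex coefficients
\begin{equation}
Q=X+\eta,\qquad X=\tau\p_t+\xi\cdot\nabla ,
\end{equation}
and call $X$ the vector part of $Q$.

\begin{definition}
$Q$ is of type $p$ if $\ad_L^pQ=RL$ for some differential operator $R$.
\end{definition}
\begin{definition}
An invariance algebra of type $p$ is a complex Lie algebra of operators of type $p$ whose space of vector parts is spanned by real vector fields. An algebra is pure if $\eta=0$ for all its elements.
\end{definition}
These definitions are related to those of \cite{Kot} as follows.
\begin{itemize}
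\item For $U=0$, Definition 1 is equivalent to the vanishing of $\ad_L^pQ$ on solutions (Section \ref{ops}).
\item In \cite{Kot} the stricter conditions that $R$ be a function, or zero, are also used. The algebras that attain our bounds for $U=0$ have $R=0$, so the maxima are the same under all three conditions.
\item Reality of the vector parts means that the algebra generates transformations of real space-time. Dimensions of invariance algebras are counted over $\mathbb C$. The Schr\"odinger algebra then has dimension 13, and the pure algebra of the group IGL(4,R) has dimension 20.
\end{itemize}

The degree of an operator is the largest degree of its coefficients $\tau,\xi,\eta$. Homogeneous operators of degrees $j,l$ have a commutator of degree $j+l-1$. Let $\D_d$ be the real operators of degree at most $d$, and $P_d$ the real polynomials of degree at most $d$. We write $E=\sum y_a\p_a$, and $\igl(N)$ for the real affine vector fields.

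The method is to deform an algebra, without changing its dimension, into one with enough symmetry to be counted. This section carries that out inside $\D_d$. Section 3 reduces type $p$ to the case $d=p-1$.

\subsection{Passage to a stable algebra}

We use the real form of Borel's fixed point theorem \cite{Vin}. Its application to subalgebras of maximal dimension is a known device; see, for example, \cite{BC}.

Let $W$ be a finite-dimensional real space of polynomial operators. The Lie algebras of a fixed dimension $\kappa$ contained in $W$ form a closed subset $\Sigma(W)$ of the Grassmannian. Let $A_1,\dots,A_s$ be derivations of the commutator that preserve $W$ and have real eigenvalues on it. Suppose that $[A_j,A_i]\in\langle A_1,\dots,A_{j-1}\rangle$ for $i<j$.

Represent $\h\in\Sigma(W)$ by a vector of $\Lambda^\kappa W$. Its image under $e^{\sigma A_j}$ is a finite sum of constant vectors multiplied by $\sigma^le^{\lambda\sigma}$. The coefficient of the term that dominates as $\sigma\to+\infty$ is an eigenvector of $A_j$. Hence $e^{\sigma A_j}\h$ tends to an $A_j$-stable member of $\Sigma(W)$. Stability under $A_1,\dots,A_{j-1}$ survives, because $A_j$ normalizes their span. Taking $j=1,\dots,s$ in turn proves the following.

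\begin{lemma}\label{borel}
Every connected component of $\Sigma(W)$ contains an algebra stable under all the $A_j$.
\end{lemma}

\subsection{Lie algebras of bounded degree}\label{bounded}

For $d\ge1$, $1\le m\le N$ and $r=N-m$ put
\begin{equation}\label{FG}
\begin{aligned}
F_m&=(r+1)\tbinom{m+d}{d}+m(m+1)+r(r+1), & F&=\max_mF_m,\\
G_m&=r\tbinom{m+d}{d}+r^2+m(m+2), & G&=\max_mG_m\quad(d\ge2).
\end{aligned}
\end{equation}
For $d=1$ put $G=N(N+1)$. The number $F_N$ is the dimension of
\[
\ga=\igl(N)\ltimes P_d .
\]
We shall bound the dimension of a Lie algebra $\h\subset\D_d$ by $F$, and by $G$ if it is pure. Two cases are treated together.
\begin{itemize}
\item[(a)] In general, put $M=N+1$ and identify $X+\eta$ with the vector field $X+\eta\p_M$. Let $W$ consist of the fields of degree at most $d$ whose coefficients do not depend on $y_M$.
\item[(b)] For pure $\h$, put $M=N$ and let $W$ consist of all fields of degree at most $d$. The bound is evident for $d=1$, so let $d\ge2$.
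\end{itemize}

\emph{Choice of weights.} Apply Lemma \ref{borel} to the commutators with the following fields, in this order: the $\p_a$; the $y_b\p_a$ with $b<a\le M$, by decreasing $a-b$; the $y_a\p_a$. Let $\h_0$ be the resulting algebra. Then
\[
\h_1=\h_0+\langle\p_a,\ y_b\p_a\ (b<a)\rangle
\]
is a Lie algebra in $W$. It is stable under every $y_a\p_a$, hence graded by multidegree. Define
\[
w_1=1,\qquad w_j=\max\{l:\ y_1^l\p_j\in\h_1\}\quad(j\ge2),\qquad E_w=\sum_jw_jy_j\p_j .
\]
Thus $1\le w_j\le d$. Give $y_j$ the weight $w_j$ and $\p_j$ the weight $-w_j$. Let $m$ be the number of $j\le N$ with $w_j=1$.

\emph{Elements of positive weight.} Suppose that the largest weight $\delta$ in $\h_1$ is positive. The fields $Y_j=y_1^{w_j}\p_j$, $j\ge2$, commute and have weight 0. They act nilpotently on $\h_1$, since each shifts the multidegree. Some $X\ne0$ of weight $\delta$ in $\h_1$ therefore commutes with all of them. In components this reads $y_1\p_jX^i=\delta_{ij}w_jX^1$ for $j\ge2$, whence
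\[
X=c\,y_1^\delta E_w+\sum_{j\ge2}c_jy_1^{\delta+w_j}\p_j .
\]
The summands have different multidegrees, so each lies in $\h_1$. By the definition of $w_j$, all $c_j$ vanish. Hence $y_1^\delta E_w\in\h_1$.

In case (a) this is impossible, because $E_w$ contains $y_M\p_M$. In case (b), the field $[y_1^\delta E_w,[\p_1,y_1^\delta E_w]]$ has weight $2\delta-1$ and first component $-(\delta+1)y_1^{2\delta}$. Hence $\delta=1$. Every $X\in\h_1$ of weight 1 then satisfies
\[
0=[y_1E_w,X]=y_1X-X^1E_w .
\]
The second component shows that $y_1$ divides $X^1$. So $X$ is $E_w$ times a polynomial of weight 1, and such fields span at most $m$ dimensions.

Let $\nu(e)$ count the monomials in $y_1,\dots,y_N$ of weight at most $e$. We have obtained
\begin{equation}\label{count}
\text{(a)}\ \ \dim\h\le\sum_{j=1}^N\nu(w_j)+\nu(d),\qquad
\text{(b)}\ \ \dim\h\le\sum_{j=1}^N\nu(w_j)+m .
\end{equation}

\emph{Optimization of the weights.} Let $w$ be the least of $w_1,\dots,w_N$ that exceeds 1, and let $s$ variables have this weight. Suppose that (\ref{count}) contains a summand $\nu(e)$ with $e>w$. Change the weight of one of the $s$ variables, say $z$, to 1.

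Its own summand changes from $\binom{m+w}{w}+s$ to $m+2$. No other summand decreases. Any other summand $\nu(e)$ with $e\ge w$ gains all the monomials of degree $e$ in $z$ and the $m$ variables of weight 1 that are divisible by $z$. There are $\binom{m+e-1}{m}$ of them. So one summand gains at least $\binom{m+w}{w}$, and $s-1$ further summands gain at least 1 each. The bound increases by at least $m+1$.

Repeat this step while it is possible. In case (a) it ends with all weights in $\{1,d\}$, and the bound is then $F_m$. In case (b) it ends with all weights in some set $\{1,w\}$, $w\le d$, and the bound is at most $G_m$.

Consider the condition
\begin{equation}\label{star}
F_N>F_m\quad\text{for all }m<N .
\end{equation}
If it holds and $\dim\h=F$, no step can have been made, and $m=N$. Then $\h_0\subset\ga$, and the dimensions give $\h_0=\ga$.

\emph{Sharpness.} For $d=1$ the bounds are attained by $\ga$ and $\igl(N)$. For $d\ge2$ give weight 1 to $y_1,\dots,y_m$ and weight $d$ to the other $r$ coordinates. The vector fields of weight at most 0 and the functions of weight at most $d$ span an algebra of dimension $F_m$.

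The same vector fields and the $m$ fields $y_iE_w$, $i\le m$, span a pure algebra of dimension $G_m$. Indeed, the $y_iE_w$ commute, and $[y_iE_w,X]=jy_iX-X(y_i)E_w$ for $X$ of weight $j$. Both algebras lie in $\D_d$. They are of a classical kind, familiar from automorphisms of toric varieties \cite{Dem}.

\begin{lemma}\label{poly}
The maximal dimension of a Lie algebra in $\D_d$ is $F$, and that of a pure one is $G$. Under condition (\ref{star}), every component of the set of $F$-dimensional algebras in $\D_d$ contains $\ga$.
\end{lemma}

\section{Application of the method to the Schr\"odinger equation}

\subsection{The operators of type $p$. Solution of the determining equations}\label{ops}

Write $Q=\hat Q-i\tau L$, where $\hat Q=-i\tau H+\xi\cdot\nabla+\eta$. The operator $\ad_L^p\hat Q$ contains no $\p_t$, and it differs from $\ad_L^pQ$ by a left multiple of $L$. Hence $Q$ is of type $p$ if and only if $\ad_L^p\hat Q=0$. For $U=0$ this is also equivalent to vanishing on solutions, as plane waves show.

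We use Weyl symbols in the space variables, with momentum $k$ \cite{Fol}. The symbol of $\hat Q$ is
\begin{equation}\label{a}
a=\eta+\tfrac12k\cdot\nabla\tau-\tfrac12\operatorname{div}\xi
+i\big[\xi\cdot k-\tau(\tfrac12|k|^2+U)+\tfrac18\Delta\tau\big].
\end{equation}
By Moyal's formula, $\ad_L$ acts on symbols as $iZ$, where
\begin{equation}\label{Z}
Z=T-\sum_{|\alpha|\ {\rm odd}}\Big(-\frac14\Big)^{(|\alpha|-1)/2}\frac{\p_x^\alpha U}{\alpha!}\,\p_k^\alpha,
\qquad T=\p_t+k\cdot\nabla .
\end{equation}
The sum is finite on polynomials in $k$. The determining equation is $Z^pa=0$.

Now let $U=0$. We solve $T^pa=0$ for $a=\alpha|k|^2+\beta\cdot k+\gamma$, with $\alpha,\beta,\gamma$ functions of $y$. For $v=(v_0,v')$ put $q(y,v)=v_0^2\,a(y,v'/v_0)$ and $D_v=v\cdot\p_y$. The equation becomes $D_v^pq=0$.

This is the equation of a generalized Killing tensor of rank 2 and order $p$, whose solutions have degree at most $p+1$ \cite{NP}. Here is a short proof. For a constant vector $e$ put $S=e\cdot\p_v$. Then $[S,D_v]=D_e$ commutes with $S$ and $D_v$, so
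\[
\ad_S^{\,p+2}(D_v^{p+2})=(p+2)!\,D_e^{p+2}.
\]
The left side is a combination of the operators $S^{p+2-j}D_v^{p+2}S^j$. For $j\ge3$ they annihilate $q$, which is quadratic in $v$. For $j\le2$, moving $S^j$ to the left leaves at least $D_v^p$ acting on $q$. Thus $D_e^{p+2}q=0$ for every $e$.

The equation now splits according to the degree in $y$. Terms of degree below $p$ are arbitrary. In degree $p$ it says $q_p(y,y)=0$. In degree $p+1$ it says that $\p_yq_{p+1}=0$ at $v=y$. By Euler's identity $q_{p+1}(y,y)=0$, and differentiating this gives $\p_vq_{p+1}=0$ at $v=y$. In other words,
\[
2\alpha x+t\beta=0,\qquad \beta\cdot x+2t\gamma=0
\]
in degree $p+1$. So $t^2\gamma=\alpha|x|^2$, and $t^2$ divides $\alpha$. Since $T(tk-x)=0$, the general solution is
\begin{equation}\label{gen}
a=a_{<p}+a_p+f\,|tk-x|^2,\qquad a_p\big|_{k=x/t}=0,
\end{equation}
where $f$ is any homogeneous polynomial of degree $p-1$.

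By (\ref{a}), the operator
\[
K=t^2\p_t+tx\cdot\nabla+\tfrac n2t-\tfrac i2|x|^2
\]
has symbol $-\frac i2|tk-x|^2$, so it is of type 1. Since $\ad_L$ lowers the degree of coefficients, $\ad_L^pQ=0$ whenever $\deg Q<p$. In particular $L^pf$ is a left multiple of $L$, and $fK$ is of type $p$. After a term $fK$ is subtracted, an operator of type $p$ has degree at most $p$. The condition on $a_p$ then becomes
\begin{equation}\label{cond}
|x|^2\tau_p-2t\,x\cdot\xi_p+2it^2\eta_p=0 .
\end{equation}
The left side ranges over the sums $tg(t,x)+|x|^2h(x)$, with $g,h$ homogeneous of degrees $p+1$ and $p$. This counts the independent conditions, and we arrive at the first theorem.

\begin{theorem}\label{t1}
For $p\ge1$, the operators of type $p$ of the free equation are exactly the sums $Q_{<p}+Q_p+fK$. Here $Q_{<p}$ has degree below $p$, $Q_p$ is homogeneous of degree $p$ and satisfies (\ref{cond}), and $f$ is homogeneous of degree $p-1$. They form a space of dimension
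\begin{equation}\label{dim}
(n+2)\binom{n+p+1}{n+1}-\binom{n+p+1}{n}-\binom{n+p-1}{n-1}+\binom{n+p-1}{n}.
\end{equation}
\end{theorem}

In particular, an operator has a finite type if and only if its coefficients are polynomials. This supplies the converse of Theorem 2 of \cite{Kot}.

\subsection{The algebras of type $p$. Removal of the terms of degree $p$ and $p+1$}\label{removal}

From now on $p\ge2$ and $d=p-1$.

\emph{Passage to real operators.} For a real operator $Q=\tau\p_t+\xi\cdot\nabla+\theta$ put
\[
b_U[Q]=\xi\cdot k-\tau(\tfrac12|k|^2+U)+\tfrac18\Delta\tau-\theta .
\]
Let $\C_p(U)$ be the space of real solutions of $Z^pb_U[Q]=0$. To an invariance algebra $\g$ of type $p$ assign
\[
\h=\{X-\operatorname{Im}\eta:\ X+\eta\in\g,\ X\text{ real}\}.
\]
This is a real Lie algebra, since real vector fields commute with taking imaginary parts. It lies in $\C_p(U)$, since $Z$ is real and $\operatorname{Im}a=b_U[X-\operatorname{Im}\eta]$. It is pure if $\g$ is.

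The vector parts of $\h$ are a real form of those of $\g$. The complex span of the functions in $\h$ contains all the functions in $\g$. Hence
\begin{equation}\label{real}
\dim_{\mathbb C}\g\le\dim_{\mathbb R}\h .
\end{equation}

By (\ref{gen}), the space $\C_p=\C_p(0)$ consists of the real sums $Q_{<p}+Q_p+fK_0$, with $f$ homogeneous of degree $p-1$, where
\begin{equation}\label{Cp}
K_0=tE+\tfrac12|x|^2,\qquad \omega(Q_p):=|x|^2\tau_p-2t\,x\cdot\xi_p+2t^2\theta_p=0 .
\end{equation}
This space is graded by degree, is stable under translations, and contains $\D_d$. Its functions are exactly $P_d$.

\emph{Terms of degree $p$.} Let $Q=X+\theta$ be real and homogeneous of degree $p$. For a constant vector $v$, the operator
\[
B_v=\frac{1}{(p-1)!}\,D_v^{p-1}Q
\]
is homogeneous of degree 1; here $D_v$ differentiates the coefficients. Suppose that $\omega(Q)=0$ and $\omega([B_v,Q])=0$ for all $v$.

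At the point $y=v$, the coefficients of $B_v$ are $p$ times those of $Q$, and their first derivatives equal those of $Q$. At that point, therefore, $[B_v,Q]$ has the coefficients $(p-1)(X\tau,X\xi,X\theta)$. As $v$ is arbitrary,
\[
|x|^2X\tau-2t\,x\cdot X\xi+2t^2X\theta=0 .
\]
Subtract this from the identity $X(\omega(Q))=0$. What remains is
\[
2t\,(2\tau\theta-|\xi|^2)=0 .
\]
Thus $Q$ is a null vector of the Bargmann metric \cite{Duv}. It follows that
\[
|t\xi-\tau x|^2=\tau\,\omega(Q)=0 .
\]
The coefficients are real, so $t\xi=\tau x$. Then $\omega(Q)=0$ gives $2t^2\theta=\tau|x|^2$, and $t^2$ divides $\tau$.

\begin{lemma}\label{null}
If $Q$ is real and homogeneous of degree $p\ge2$, and $\omega(Q)=\omega([B_v,Q])=0$ for all $v$, then $Q=fK_0$ with $f$ homogeneous of degree $p-2$.
\end{lemma}

\emph{Exclusion of $fK_0$.} Let $\h\subset\C_p$ be a Lie algebra. Apply Lemma \ref{borel} to the translations and to the derivation that multiplies operators of degree $j$ by $j-1$. Take for $W$ the space $\C_p$, or its pure part if $\h$ is pure. We obtain a graded algebra $\h_0$ that is stable under translations.

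No nonzero element of the highest degree in $\h_0$ can have the form $Q=fK_0$ with $j=\deg f\ge1$. Indeed, put $g=tf$. The operator $[Q,[\p_a,Q]]\in\h_0$ has degree $2j+2>j+2$, and its vector part is
\[
[gE,\ (\p_ag)E+g\p_a]=j\,g^2\p_a-2g(\p_ag)E .
\]
This is not zero, because $\p_a$ and $E$ are independent at a generic point.

Hence $\h_0$ has no element of degree $p+1$. A homogeneous element $Q\in\h_0$ of degree $p$ satisfies the hypotheses of Lemma \ref{null}, since $B_v\in\h_0$. So either $\h_0\subset\D_d$, or $p=2$ and the part of degree 2 is $\mathbb RK_0$.

The second alternative does not occur for pure algebras. If it occurs, $\h_0$ contains no linear form $\ell\ne0$, because $[K_0,\ell]=t\ell$. Then
\[
\dim\h_0\le(N+1)+N^2+1<(N+1)^2=F_N .
\]
Lemma \ref{poly} now gives the following.

\begin{lemma}\label{bound}
A Lie algebra in $\C_p$ has dimension at most $F$, and at most $G$ if it is pure. Under condition (\ref{star}), every component of the set of $F$-dimensional algebras in $\C_p$ contains $\ga$.
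\end{lemma}

\subsection{The maximal invariance algebra of type $p$}\label{max}

Let $U=0$. By (\ref{real}) and Lemma \ref{bound}, $\dim\g\le F$. The complexified algebras of Section \ref{bounded} attain this bound and satisfy $\ad_L^pQ=0$. To obtain uniqueness under (\ref{star}), we show that $\ga$ is an isolated point of $\Sigma(\C_p)$.

Suppose that algebras different from $\ga$ tend to $\ga$. Write them as graphs of linear maps $\varphi$ from $\ga$ to a fixed complement of $\ga$ in $\C_p$. A subsequence of $\varphi/\|\varphi\|$ tends to a map $c\ne0$. Closure under commutation, taken to first order in $\varphi$, gives
\begin{equation}\label{coc}
c([A,B])\equiv[A,c(B)]+[c(A),B]\pmod{\ga}.
\end{equation}
An element of $\C_p$ with affine vector part belongs to $\ga$. It therefore suffices to show that $\bar c=0$, where $\bar c$ is the vector part of $c$ with its affine terms removed.

For $A\in\igl(N)$ and $f\in P_d$, the vector part of (\ref{coc}) reads
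\begin{equation}\label{equiv}
\bar c(Af)\equiv[A,\bar c(f)]\pmod{\igl(N)} .
\end{equation}
Take $f=x_1^d$. The choices $A=y_a\p_a$ show that $\bar c(f)=x_1^d\sum_a\gamma_ay_a\p_a$. The choices $A=x_1\p_a$ with $y_a\ne x_1$ annihilate $f$, and they show that all the $\gamma_a$ are equal. So $\bar c(f)=\gamma x_1^dE$.

This field has degree $p$. By (\ref{Cp}) there is a polynomial $\theta_p$ with
\[
-\gamma\,t\,x_1^d|x|^2+2t^2\theta_p=0,
\]
which forces $\gamma=0$. The polynomial $x_1^d$ generates $P_d$ under $\igl(N)$, so (\ref{equiv}) gives $c=0$ on $P_d$.

Now (\ref{coc}) says that, for $A\in\igl(N)$, the vector part $X$ of $c(A)$ preserves $P_d$. Applying $X$ to $y_a^d$ shows that each of its components has degree at most 1. Hence $c=0$, a contradiction.

Thus under (\ref{star}) the only $F$-dimensional algebra in $\C_p$ is $\ga$. If $\dim\g=F$, then $\h=\ga$, and the vector parts of $\g$ are affine. Theorem \ref{t1} gives $\g\subset\ga\otimes\mathbb C$, and the dimensions agree.

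It remains to see when (\ref{star}) holds. For $d=1$ it holds because $F_m=(N+1)^2-mr$. For fixed $N$ it holds when $d$ is large, because $F_m$ has degree $m$ in $d$. For $N=4$ and $d\ge2$ it holds because the differences
\begin{gather*}
F_4-F_3=6+\tfrac{d-4}{4}\tbinom{d+3}{3},\qquad
F_3-F_2=2+\tfrac{2d-3}{3}\tbinom{d+2}{2},\\
F_2-F_1=\tfrac12(d+1)(3d-2)-2
\end{gather*}
are positive; the first equals 1 for $d=2,3$. We have proved the main theorem.

\begin{theorem}\label{t2}
For all $n\ge1$ and $p\ge2$, the maximal dimension of an invariance algebra of type $p$ of the free Schr\"odinger equation is
\[
F=\max_{\substack{m+r=n+1\\ m\ge1,\ r\ge0}}\Big[(r+1)\binom{m+p-1}{m}+m(m+1)+r(r+1)\Big].
\]
Under condition (\ref{star}), the only algebra of this dimension is the complexification of $\igl(n+1)\ltimes P_{p-1}$. This is the case for $p=2$ and all $n$, for each $n$ and all large $p$, and for $n=3$ and all $p\ge2$. For $n=3$ the dimension is $20+\binom{p+3}{4}$.
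\end{theorem}

The affine algebra does not always give the maximum. For $n=4$ and $p=3$ we have $F_4=52$ and $F_5=51$.

Reality of the vector parts cannot be omitted either. Let $n=3$, $p=4$, $z=x_1+ix_2$ and $\p_\pm=\p_{x_1}\pm i\p_{x_2}$. The operators $f$, $f\p_+$ and $f\cdot(t\p_+-iz)$, with $f(t,z,x_3)$ of degree at most 3, span an abelian algebra of dimension 50. It is normalized by
\[
\langle\p_t,\ \p_-,\ \p_{x_3},\ t\p_{x_3},\ z\p_{x_3},\ x_3\p_{x_3}\rangle .
\]
By Theorem \ref{t1}, the sum is a Lie algebra of operators of type 4. Its dimension is $56>55$.

\subsection{The maximal group of space-time transformations of type $p$}

Let $U=0$ and let $\g$ be pure. By (\ref{real}) and Lemma \ref{bound}, $\dim\g\le G$, and Section \ref{bounded} provides algebras of this dimension.

Suppose that $p=2$ and $\dim\g=N(N+1)$. The algebra $\h_0$ of Section \ref{removal} is pure and lies in $\D_1$, so it equals $\igl(N)$. We show that this algebra is isolated among the pure ones.

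Otherwise there is a map $c\ne0$ that satisfies (\ref{coc}) modulo $\igl(N)$ and takes values in the homogeneous quadratic fields with $\omega=0$. Put $Y=c(E)$. For a linear field $B$, equation (\ref{coc}) with $A=E$ gives $c(B)=[B,Y]$. Hence $\omega([B,Y])=0$ for all such $B$. By Lemma \ref{null}, $Y$ is a multiple of $K_0$. Since $Y$ is pure, $Y=0$ and $c(B)=0$. Taking $A=E$ and $B=\p_a$ then gives $-c(\p_a)=c(\p_a)$. So $c=0$, a contradiction.

For $N=4$ and $d\ge2$ we have
\[
G_4=24,\qquad G_3=16+\tbinom{d+3}{3},\qquad G_2=12+2\tbinom{d+2}{2},\qquad G_1=3d+15 .
\]
Here $G_3\ge26$, $G_3-G_2=4+\frac{d-3}{3}\binom{d+2}{2}>0$ and $G_2-G_1=d^2-1>0$. So the largest is $G_3$, and the next theorem follows.

\begin{theorem}\label{t3}
For all $n\ge1$ and $p\ge2$, the maximal dimension of a pure invariance algebra of type $p$ of the free equation is the number $G$ of Section \ref{bounded}, with $d=p-1$. For $p=2$ it is attained only by the algebra of the group ${\rm IGL}(n+1,\mathbb R)$. For $n=3$ and $p\ge3$ it equals $16+\binom{p+2}{3}$.
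\end{theorem}

For $n=3$ and $p=2$ this is Theorem 1 of \cite{Kot} without the restriction to linear transformations. A pure algebra of type 2 that contains any nonlinear generator, such as those found in \cite{Kot}, has dimension below 20.

\subsection{The equation with a potential}

\emph{The bounds.} Fix any point as the origin. In this subsection $t,x,k,\p_t,\nabla$ have the weights $2,1,-1,-2,-1$. Expand $Q\in\C_p(U)$ in its Taylor series $\sum Q^{(j)}$, with $Q^{(j)}$ of weight $j$.

The map $b_0$ preserves weight, and $T$ lowers it by 2. The terms of $b_U$ and $Z$ that contain $U$ raise it. Therefore
\begin{equation}\label{rec}
T^pb_0[Q^{(j)}]=\text{a linear expression in the }Q^{(l)},\ l<j,
\end{equation}
with coefficients that depend smoothly on the chosen point. In particular, the lowest nonzero term of $Q$ belongs to $\C_p$.

Let $j_0$ be the largest weight in $\C_p$. For $j>j_0$, the left side of (\ref{rec}) determines $Q^{(j)}$. Using this for $j=j_0+1$ and $j_0+2$, we see that the Taylor coefficients of weight at most $j_0$ satisfy a linear homogeneous system of ordinary differential equations along any curve. So $Q=0$ if its Taylor series at one point vanishes.

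For a Lie algebra $\h\subset\C_p(U)$, the lowest terms consequently span a Lie algebra $\operatorname{gr}\h\subset\C_p$ of the same dimension. It is pure if $\h$ is. By (\ref{real}) and Lemma \ref{bound}, the bounds $F$ and $G$ hold for every $U$.

\emph{The case of equality.} Assume (\ref{star}) and $\dim\g=F$. By Section \ref{max}, $\operatorname{gr}\h=\ga$ at every point. The largest weight in $\ga$ is $2d$.

Choose $Q,Q'\in\h$ with lowest terms $t^d$ and $2t\p_t+x\cdot\nabla$, and let $X,X'$ be their vector parts. The element $[Q',Q]-2dQ$ of $\h$ has only terms of weight above $2d$, so it vanishes. Hence $[X',X]=2dX$, and a lowest term of $X$ would have weight $2d$. But $X$ has only terms of higher weight, so its Taylor series is zero.

The operator $Q-t^d$ belongs to $\C_p(U)$. Its lowest term would be a function of weight above $2d$, hence of degree above $d$, and $\C_p$ contains no such function. So $Q=t^d$. Varying the origin, we find that $\h$ contains $1,t,\dots,t^d$.

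Next choose an element of $\h$ with lowest term $x_l\p_t$, and let $\tau$ be its coefficient of $\p_t$. Commuting it with the powers of $t$ gives $t^j\tau\in\h$, so
\[
Z^p(t^j\tau)=0,\qquad 0\le j\le d-1 .
\]
Apply the identity $Z^s(tf)=tZ^sf+sZ^{s-1}f$ repeatedly. Each application lowers both $p$ and the upper limit for $j$ by one, and we reach
\[
0=Z^2\tau=(\p_t+k\cdot\nabla)^2\tau-\nabla U\cdot\nabla\tau .
\]
The terms containing $k$ show that $\nabla\tau$ is constant, and its value at the origin is the $l$-th unit vector. The remaining terms give $\p U/\p x_l=\p_t^2\tau$, which does not depend on $x$. As $l$ is arbitrary, $U=u(t)\cdot x+u_0(t)$.

Conversely, such an operator $L$ is conjugate to the free one. The conjugation is the standard passage to an accelerated frame, $x\mapsto x-\gamma(t)$ with $\ddot\gamma=-u$, together with a phase factor. It preserves the type and the reality of vector parts. This completes the proof of the last theorem.

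\begin{theorem}\label{t4}
For every smooth real potential and every $p\ge2$, an invariance algebra of type $p$ has dimension at most $F$, and at most $G$ if it is pure. Under condition (\ref{star}), in particular for $n=3$, the dimension $F$ is attained if and only if $U$ is affine in $x$.
\end{theorem}

\section{The conclusion}

The maximal dimension of an invariance algebra of type $p$ of the free Schr\"odinger equation has been found for all $p\ge2$ and all space dimensions. The proof has three ingredients:
\begin{itemize}
\item the general solution of the determining equations;
\item the identity $|t\xi-\tau x|^2=0$, which removes the terms of highest degree from a real algebra stable under translations;
\item a sharp bound for Lie algebras of operators of bounded degree, obtained by assigning weights to the coordinates.
\end{itemize}

In four-dimensional space-time the maximal algebra is unique for each $p\ge2$, and its space-time group is always IGL(4,R). For $p=2$ this group is also the largest group of pure transformations, linear or not. For $p\ge3$ there are larger pure groups, which contain nonlinear transformations.

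Three questions are not settled here: the list of all maximal algebras when (\ref{star}) fails, the maximum when complex vector parts are allowed, and the largest dimension of the space of vector parts of an algebra that is not pure.

\end{document}
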